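\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}

\newcommand{\Alg}{\mathtt{Alg}}
\newcommand{\QC}{\mathtt{QC}}
\newcommand{\RMod}{\mathtt{RMod}}
\newcommand{\st}{\mathit{st}}
\newcommand{\dg}{\mathtt{dg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Left}{\mathbf{L}}
\newcommand{\F}{\mathbb{F}}
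\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[]{A short proof of rectification for operad algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hinich's rectification theorem, which compares Lurie
algebras over a topological colored operad with strict dg algebras, over an
arbitrary commutative ring. The analysis of cell attachments is replaced by one
lifting argument, applied to the d\'ecalage of a simplicial algebra. The
comparison functor is obtained from a single algebra in right modules.
\end{abstract}
\maketitle

\section{Introduction}

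\subsection{The rectification theorem}
Fix a commutative ring $k$ and a topological colored operad $\cO$. There are two
homotopy theories of $\cO$-algebras in complexes of $k$-modules. The first is
Lurie's $\infty$-category $\Alg_\cO(\QC(k))$, where $\QC(k)$ is the derived
$\infty$-category of $k$. The second is the model category of strict algebras
over a dg operad $\cR$ resolving the chains of $\cO$. Hinich~\cite[4.1.1]{H}
proved that they agree whenever $\cR$ is {\sl homotopically sound}, that is,
admissible and $\Sigma$-cofibrant. We give a simpler proof of this result in the
same generality, see Theorem~\ref{thm:main}.

The proofs of such results known to us \cite{H,PS,Hau,Far} follow the plan used
by Lurie for associative algebras \cite[4.1.8]{L}: both sides are shown to be
monadic, and the monads are compared. We keep this plan. It leaves three tasks.
\begin{itemize}
\item[1.] Show that the forgetful functor on strict algebras preserves geometric
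realizations.
\item[2.] Construct a comparison functor.
\item[3.] Show that it preserves free algebras.
\end{itemize}
The simplification lies in how these are carried out.

\subsection{Realizations}
In \cite[2.8 and 4.3.2]{H} the first task is done by induction over the cells of
a cofibrant simplicial algebra. This requires enveloping operads and their
$\Sigma$-cofibrancy, a filtration of each cell attachment, and an auxiliary
class of maps stable under all steps of the filtration. Filtrations of this kind
also underlie the treatments in \cite{L,PS,Har}.

We use none of this. The total complex $\Tot A$ of a simplicial algebra $A$ is
again an algebra. If $A$ is cofibrant, a section of one trivial fibration gives
a map $\colim A\to\Tot A$ which is inverse, on homology, to the evident map in
the other direction. This is Lemma~\ref{lem:key}. It holds for every admissible
operad.

\subsection{The comparison functor}
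The second task is delicate because the functor of chains is only lax symmetric
monoidal. Hinich handles this by constructing a symmetric monoidal
$\infty$-category of dg categories, an adjunction with $\infty$-categories, and
an enrichment of this adjunction \cite[Section~3 and Appendix~A]{H}.

We get by with the shuffle map. A strict $\cR$-algebra defines a symmetric
monoidal functor on right $\cR$-modules. It is therefore enough to construct
{\sl one} $\cO$-algebra in the derived category of right modules. We take the
chains of $\cO$, regarded as an algebra in its own right modules. The same
algebra settles the third task: only one free algebra has to be examined, and
for it the assertion is that $\cR\to C_*(\cO)$ is a quasiisomorphism. At no
point do we need to know that a general cofibrant algebra has cofibrant
underlying complexes.

The argument applies to the functor defined in \cite{H} as well. We check this
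in \ref{ss:hinich}, so the theorem is obtained in its original form too.

\subsection{Sources}
The total d\'ecalage is due to Illusie~\cite{I}. The idea of using it to
recognize a realization functor as a homotopy colimit comes from Rodr\'iguez
Gonz\'alez~\cite{R}; Lemma~\ref{lem:key} is a version of her argument, shortened
by the use of a lifting property. Statements close to Corollary~\ref{crl:real}
were proved by other methods by Harper~\cite{Har}, Fresse~\cite{F2} and
Pavlov--Scholbach~\cite{PS}. The description of functors on algebras by right
modules is developed in Fresse's book~\cite{F1}, see also \cite{Ho}. Our
contribution is the proof of rectification assembled from these ideas.

\section{Notation and standard facts}

In this section we fix notation and state the general results that will be
quoted. None of them concerns the homotopy theory of strict operad algebras. We
abbreviate ``symmetric monoidal'' to SM. Large categories are localized in a
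larger universe.

\subsection{Operads}
All operads are symmetric and have the same set of colors $S$; maps of operads
are identical on colors. A {\sl collection} is a map $c:I\to S$ with $I$ finite.
Collections and bijections over $S$ form a groupoid $\Sigma$, which is SM under
disjoint union. A color is regarded as a one-element collection. As in
\cite{H}, a {\sl topological operad} is a simplicial operad whose spaces of
operations $\cO(c,d)$ are Kan complexes.

The category $C(k)$ of unbounded complexes is given the projective model
structure. We write $C_*$ for normalized chains, or normalized singular chains,
with coefficients in $k$. This functor is lax SM via the shuffle map.

For a dg operad $\cR$ let $\Alg^\st_\cR$ be the category of $\cR$-algebras in
$C(k)$. The free algebra on $X\in C(k)^S$ is
\begin{equation}\label{eq:free}
\F(X)_d=\bigoplus_{c\in\pi_0(\Sigma)}\cR(c,d)\otimes_{\Aut(c)}
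\bigotimes_{i\in I}X_{c(i)}.
\end{equation}
One calls $\cR$ {\sl admissible} if the colorwise quasiisomorphisms and
surjections are the weak equivalences and fibrations of a model structure on
$\Alg^\st_\cR$. This model structure is then combinatorial, and $\F$ is left
Quillen. One calls $\cR$ {\sl $\Sigma$-cofibrant} if each $\cR(c,d)$ is a
projectively cofibrant complex of $k[\Aut(c)]$-modules.

We denote by $\cI$ the dg operad spanned by the identity operations. It is
admissible, and $\Alg^\st_\cI=C(k)^S$.

\subsection{Localization}

\subsubsection{Model categories}\label{sss:model}
Let $\cM$ be a combinatorial model category and $\cM^c$ its subcategory of
cofibrant objects. The $\infty$-categorical localization
$\gamma:\cM\to N(\cM)$ at the weak equivalences is presentable, and is also the
localization of $\cM^c$. The functor $\gamma$ inverts only the weak
equivalences. For a small category $J$ one has
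$N(\cM^J)\simeq\Fun(J,N(\cM))$, and $\gamma$ preserves the colimit of a
projectively cofibrant $J$-diagram \cite[1.3.4.22--25]{L}. A Quillen pair
induces an adjoint pair of $\infty$-categories, whose unit is the derived unit
\cite[1.5.1]{H.L}.

We put $\QC(k)=N(C(k))$. For a space $K$ let $k\otimes K\in\QC(k)$ be the
colimit of the constant $K$-diagram $k$. The functor $k\otimes-$ is left adjoint
to $\Map(k,-)$, and is the functor induced by $C_*$.

\subsubsection{SM localization}\label{sss:sm}
Let $\cC$ be a SM $\infty$-category whose tensor product preserves a class of
arrows $W$ in each variable. Then $\cC\to\cC[W^{-1}]$ is canonically a SM
functor. Composition with it identifies the $\infty$-category of SM (resp., lax
SM) functors out of $\cC[W^{-1}]$ with that of SM (resp., lax SM) functors out
of $\cC$ inverting $W$; see \cite[3.2]{H.L} or \cite[A.5]{NS}.

If $\cM$ is a combinatorial SM model category with cofibrant unit, this applies
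to $\cM^c$. It makes $N(\cM)$ a SM $\infty$-category whose tensor product
preserves colimits in each variable. The SM structure of $\gamma|_{\cM^c}$
extends to a lax SM structure on $\gamma$, see \cite[A.7]{NS}.

\subsubsection{Simplicial categories}\label{sss:simp}
Let $\cT$ be a simplicial category with Kan mapping spaces, $\fN(\cT)$ its
homotopy coherent nerve, and $\cT_n$ the ordinary category with morphism sets
$\Map(X,Y)_n$. Let $W$ be a class of arrows of $\cT_0$ containing the
isomorphisms and having the two-out-of-three property. Assume that each functor
$\Map(X,-)_n$ on $\cT_0$ is corepresented by an object $\Delta^n\otimes X$, and
that the projections $\Delta^n\otimes X\to X$ are in $W$. Then
$$\cT_0[W^{-1}]\longrightarrow\fN(\cT)[W^{-1}]$$
is an equivalence; compare \cite[1.3.4.7]{L}. Indeed, by
\cite[Corollary~1.6]{A} it suffices that each $\cT_0\to\cT_n$ induce an
equivalence of localizations, where in $\cT_n$ one inverts the arrows with
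vertices in $W$. This functor has the left adjoint $\Delta^n\otimes-$, and the
unit and counit are among the inverted arrows.

\subsection{Lurie algebras}
Let $\cO$ be a topological operad. For a SM $\infty$-category $\cC$ we denote by
$\Alg_\cO(\cC)$ the $\infty$-category of maps of $\infty$-operads
$\cO^\otimes\to\cC^\otimes$.

\subsubsection{Free algebras}\label{sss:lurie}
Assume that $\cC$ is presentable and that its tensor product preserves colimits
in each variable. Then $\Alg_\cO(\cC)$ has geometric realizations. The forgetful
functor $G:\Alg_\cO(\cC)\to\cC^S$ preserves them, is conservative, and has a
left adjoint \cite[3.2.3.1, 3.2.2.6, 3.1.3.5]{L}.

For $d\in S$ let $\cO_d$ be the $\infty$-groupoid of operations with output $d$,
that is, the fiber product of $\Sigma$ with the $\infty$-category of active
arrows to $d$ in $\cO^\otimes$. The projection $\pi:\cO_d\to\Sigma$ has fiber
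$\cO(c,d)$ at $c$. A map $X\to G(B)$ defines a cocone indexed by $\cO_d$, whose
arrow at an operation $p$ with inputs $c$ is
\begin{equation}\label{eq:cocone}
\bigotimes_i X_{c(i)}\longrightarrow\bigotimes_i B_{c(i)}
\xrightarrow{\ B(p)\ }B_d.
\end{equation}
The map exhibits $B$ as the free algebra on $X$ if and only if these cocones are
colimit cocones for all $d$. This is Lurie's description of free algebras by
operadic Kan extension \cite[3.1.3.1--5, 3.1.1.15--16]{L}, applied to the map
from the trivial operad on $S$ to $\cO$. In particular, a colimit preserving SM
functor between two such $\infty$-categories preserves free algebras.

\subsubsection{Comparison of monadic functors}\label{sss:bb}
Let $\Psi:\cA'\to\cA$ be a functor commuting with functors $G':\cA'\to\cD$ and
$G:\cA\to\cD$. Assume that $\cA'$ and $\cA$ have geometric realizations, and
that $G'$ and $G$ preserve them, are conservative, and have left adjoints $F'$
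and $F$. If the induced map $F(X)\to\Psi F'(X)$ is an equivalence for all
$X\in\cD$, then $\Psi$ is an equivalence \cite[4.7.3.16]{L}.

\section{Simplicial algebras}

In this section $\cR$ is an arbitrary admissible dg operad. We prove that
geometric realizations of $\cR$-algebras are computed in complexes.

\subsection{The total complex}
For a simplicial complex of $k$-modules $X$, that is, a simplicial object of
$C(k)$, let $\Tot X$ be the direct sum total complex of its normalization. We
identify an object with the corresponding constant simplicial object; $\Tot$ is
the identity on these. The following properties are classical.
\begin{itemize}
\item[(T1)] $\Tot$ carries levelwise quasiisomorphisms to quasiisomorphisms
(filter by the simplicial degree).
\item[(T2)] If an augmentation $X\to Y$ has an extra degeneracy, then
$\Tot X\to Y$ is a quasiisomorphism.
\item[(T3)] The shuffle map makes $\Tot$ lax SM for the levelwise tensor
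product. Applied colorwise, $\Tot$ is therefore a functor from simplicial
$\cR$-algebras to $\cR$-algebras, identical on the constant ones.
\end{itemize}

\subsection{Colimits}

\begin{lem}\label{lem:key}
Let $A$ be a projectively cofibrant simplicial $\cR$-algebra, and let
$\iota:A\to L$ be its colimit in $\Alg^\st_\cR$. Then
$\epsilon=\Tot(\iota):\Tot A\to L$ is a quasiisomorphism.
\end{lem}

\begin{proof}
Let $[n]\star[m]=[n+m+1]$ be the ordinal sum. The inclusions of its two summands
give maps of bisimplicial algebras
$$A_n\longleftarrow A_{[n]\star[m]}\longrightarrow A_m.$$
For fixed $n$ the left map is an augmentation with an extra degeneracy, and so
is the right map for fixed $m$. Totalizing in $m$, we get a simplicial algebra
$B$ and maps of simplicial algebras
$$A\xleftarrow{\ p\ }B\xrightarrow{\ q\ }\Tot A,$$
the last object being constant. They have the following properties.
\begin{itemize}
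\item The map $p$ is a trivial fibration. Indeed, $p_n$ is a quasiisomorphism by
(T2), and it is surjective because its component at $m=0$ is a face map
$A_{n+1}\to A_n$.
\item The map $\Tot(q)$ is a quasiisomorphism. To see this, totalize first in
$n$ and then in $m$, and use (T2) and (T1).
\item One has $\epsilon q=\iota p$, as both sides are obtained by totalizing in
$m$ the maps $\iota:A_{n+m+1}\to L$.
\end{itemize}
Since $A$ is cofibrant, $p$ has a section $\sigma$. The cocone
$q\sigma:A\to\Tot A$ factors as $\kappa\iota$ for a map $\kappa:L\to\Tot A$. Then
$$\epsilon\kappa\iota=\epsilon q\sigma=\iota p\sigma=\iota,$$
so $\epsilon\kappa=\id$. On the other hand,
$$\kappa\epsilon=\Tot(\kappa\iota)=\Tot(q)\Tot(\sigma)$$
is a quasiisomorphism, because $\sigma$ is a levelwise quasiisomorphism. Thus
$\epsilon$ is both surjective and injective on homology.
\end{proof}

\begin{crl}\label{crl:real}
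The forgetful functor $G^\st:N(\Alg^\st_\cR)\to\QC(k)^S$ preserves geometric
realizations.
\end{crl}

\begin{proof}
We claim that a strict augmentation $A\to A'$ of a simplicial algebra becomes a
colimit cocone in $N(\Alg^\st_\cR)$ if and only if $\Tot A\to A'$ is a
quasiisomorphism. Neither condition changes when $A$ is replaced with a
projectively cofibrant resolution. After this replacement both say that
$\colim A\to A'$ is a quasiisomorphism, the first by \ref{sss:model} and the
second by Lemma~\ref{lem:key}.

By \ref{sss:model}, every colimit cocone over $\Delta^\op$ in $N(\Alg^\st_\cR)$
comes from a strict augmentation. The criterion just proved depends only on the
underlying complexes. Applying it first to $\cR$ and then to $\cI$ gives the
result.
\end{proof}

\section{Right modules}

In this section $\cR$ is any dg operad. We recall how an $\cR$-algebra defines a
SM functor on right modules, and we compute this functor for a free algebra.

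\subsection{The category of right modules}
Let $P_\cR$ be the PROP of $\cR$. This is the SM dg category whose objects are
the collections, with
\begin{equation}\label{eq:prop}
P_\cR(b,c)=\bigoplus_{f:I\to J}\ \bigotimes_{j\in J}\cR(b|_{f^{-1}(j)},c(j))
\end{equation}
for $b:I\to S$ and $c:J\to S$. An $\cR$-algebra $A$ amounts to a SM dg functor
$P_\cR\to C(k)$, namely $c\mapsto\bigotimes_jA_{c(j)}$.

A {\sl right module} is a dg functor $P_\cR^\op\to C(k)$. Right modules form a
dg category $\RMod(\cR)$. We write $h_c=P_\cR(-,c)$ for the representable ones,
so that $h_d=\cR(-,d)$ for a color $d$. The tensor product of modules is
\begin{equation}\label{eq:day}
(M\otimes M')(b)=\bigoplus_{I=I'\sqcup I''}M(b|_{I'})\otimes M'(b|_{I''});
\end{equation}
an arrow of $P_\cR$ lying over a map $f$ of finite sets acts by pulling back the
decomposition along $f$. By (\ref{eq:prop}), the Yoneda embedding $h$ is SM:
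$h_c\otimes h_{c'}=h_{c\sqcup c'}$. Since (\ref{eq:day}) preserves colimits and
tensors with complexes in each variable, it is the Day convolution.

We give $\RMod(\cR)$ the projective model structure, with objectwise weak
equivalences and fibrations. Its generating (trivial) cofibrations are the maps
$h_c\otimes i$, where $i$ is a generating (trivial) cofibration of $C(k)$. The
formula for $h_c\otimes h_{c'}$ shows that this is a SM model category, with
cofibrant unit $h_\emptyset$. We put $D(\cR)=N(\RMod(\cR))$.

\subsection{The functor defined by an algebra}\label{ss:hat}
For an $\cR$-algebra $A$ put
$$\wh A:\RMod(\cR)\to C(k),\qquad \wh A(M)=M\otimes_{P_\cR}A.$$
By the universal property of Day convolution \cite{IK}, $\wh A$ is the unique SM
dg functor preserving colimits and tensors with complexes such that
$\wh A\circ h=A$. It depends functorially on $A$.

All modules are fibrant, and $C_*(\Delta^1)\otimes M$ is a cylinder for a
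cofibrant module $M$. A weak equivalence between cofibrant modules is therefore
a chain homotopy equivalence, and is preserved by any dg functor. So the lax SM
functor $\gamma\wh A:\RMod(\cR)^c\to\QC(k)$ inverts weak equivalences, for every
$A$. By \ref{sss:sm} we get a functor
\begin{equation}\label{eq:Lhat}
\Alg^\st_\cR\longrightarrow\Fun^\lax(D(\cR),\QC(k)),\qquad A\mapsto\Left\wh A,
\end{equation}
with $\Left\wh A(h_s)=\gamma(A_s)$ for $s\in S$, naturally in $A$.

\subsection{The case of a free algebra}
Right $\cI$-modules are just functors $\Sigma^\op\to C(k)$. We denote the
representable ones by $e_c=k[\Sigma(-,c)]$. By (\ref{eq:day}), the restriction
$j^*:\RMod(\cR)\to\RMod(\cI)$ is SM. The identity operations give maps
$e_s\to j^*h_s$. Any $X\in C(k)^S$ is an $\cI$-algebra, so it defines a functor
$\wh X:\RMod(\cI)\to C(k)$.

\begin{lem}\label{lem:factor}
Let $X\in C(k)^S$ and $A=\F(X)$.
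\begin{itemize}
\item[a)] One has $\wh A=\wh X\circ j^*$ as SM dg functors, and the unit
$X_s\to A_s$ is the image under $\wh X$ of the map $e_s\to j^*h_s$.
\item[b)] If $X$ is cofibrant, $\wh X$ is left Quillen.
\item[c)] If $\cR$ is $\Sigma$-cofibrant, $j^*$ preserves cofibrant objects.
\end{itemize}
\end{lem}

\begin{proof}
The SM dg functor $\wh X\circ j^*$ preserves colimits and tensors, so it is
determined by the $\cR$-algebra $d\mapsto\wh X(\cR(-,d))$. This algebra is
(\ref{eq:free}), which proves a). Assertion b) holds since
$\wh X(e_c\otimes i)=\bigotimes_jX_{c(j)}\otimes i$. Finally,
$\Sigma$-cofibrancy says precisely that the modules $j^*h_s$, $s\in S$, are
cofibrant. Then so are their tensor products $j^*h_c$. Hence $j^*$, which
preserves colimits, carries generating cofibrations to cofibrations.
\end{proof}

\section{Rectification}

\subsection{The statement}
We can now formulate and prove the main result.

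\begin{thm}[Hinich]\label{thm:main}
Let $k$ be a commutative ring, $\cO$ a topological operad with the set of colors
$S$, and $\cR\to C_*(\cO)$ a quasiisomorphism of dg operads with $\cR$
admissible and $\Sigma$-cofibrant.
\begin{itemize}
\item[a)] The functor
$$\Phi:N(\Alg^\st_\cR)\longrightarrow\Alg_\cO(\QC(k))$$
constructed in \ref{ss:phi} commutes with the forgetful functors to $\QC(k)^S$
and is an equivalence.
\item[b)] The functor $\Phi^{\mathrm H}$ between the same $\infty$-categories
defined in \cite[4.2]{H} is an equivalence as well.
\end{itemize}
\end{thm}

Part a) is proved in \ref{ss:phi}--\ref{ss:proof}, with no reference to
\cite{H}. Part b) follows from the same two propositions and is deduced in
\ref{ss:hinich}.

\subsection{Construction of $\Phi$}\label{ss:phi}
Let $E$ be an $\cO$-algebra in $D(\cR)$ endowed with equivalences
$E_s\simeq h_s$, $s\in S$. Evaluating (\ref{eq:Lhat}) at $E$, we get a functor
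$$\Alg^\st_\cR\longrightarrow\Alg_\cO(\QC(k)),\qquad A\mapsto\Left\wh A(E).$$
Its composition with $G$ is $A\mapsto(\gamma A_s)_{s\in S}$. As $G$ is
conservative, it inverts quasiisomorphisms. It thus induces a functor
$$\Phi_E:N(\Alg^\st_\cR)\longrightarrow\Alg_\cO(\QC(k))$$
commuting with the forgetful functors.

It remains to choose $E$. The operations of $E$, followed by evaluation at
$\id_c\in h_c(c)$, give maps
\begin{equation}\label{eq:chi}
\cO(c,d)\longrightarrow\Map_{D(\cR)}(h_c,h_d)\longrightarrow
\Map_{\QC(k)}(k,\cR(c,d)).
\end{equation}
Let $\chi_{c,d}:k\otimes\cO(c,d)\to\cR(c,d)$ be adjoint to this composition.

\begin{dfn}
The algebra $E$ is {\sl generic} if all maps $\chi_{c,d}$ are equivalences.
\end{dfn}

This condition involves only the homotopy classes of the maps (\ref{eq:chi}). In
particular, the symmetric groups play no role in it.

\begin{lem}\label{lem:generic}
A generic algebra exists.
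\end{lem}

\begin{proof}
Let $\cT$ be the category of right modules over the operad $|\cO|$ in compactly
generated spaces. Its definition and its tensor product are given by
(\ref{eq:prop}) and (\ref{eq:day}), with disjoint unions and cartesian products.
It is a SM simplicial category with the Kan mapping spaces
$\Map(M,M')_n=\Hom(|\Delta^n|\times M,M')$, so $\fN(\cT)$ is a SM
$\infty$-category \cite[4.1.7.10]{L}. Denote the representable modules by $y_c$.
The maps
$$\cO(c,d)\longrightarrow\Sing|\cO(c,d)|=\Map(y_c,y_d)$$
make $y=(y_s)_{s\in S}$ an $\cO$-algebra in the simplicial category $\cT$, and
therefore in $\fN(\cT)$.

Let $W$ be the class of objectwise weak homotopy equivalences. By
(\ref{eq:day}), it is preserved by the tensor product. By \ref{sss:sm} and
\ref{sss:simp}, the functor $\cT_0[W^{-1}]\to\fN(\cT)[W^{-1}]$ is a SM
equivalence. Singular chains, the shuffle map and restriction along
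$\cR\to C_*(\cO)$ define a lax SM functor $C_*:\cT_0\to\RMod(\cR)$. Since
$\gamma C_*$ inverts $W$, it extends to a lax SM functor
$$\Gamma:\fN(\cT)\longrightarrow D(\cR)$$
inverting $W$. We put $E=\Gamma(y)$. The quasiisomorphism $\cR\to C_*(\cO)$
provides the equivalences $h_s\to C_*(y_s)=E_s$.

Let us compute $\chi_{c,d}$. The two functors $M\mapsto\Gamma(M)(c)$ and
$M\mapsto k\otimes M(c)$ on $\fN(\cT)$ invert $W$ and agree on $\cT_0$. By
\ref{sss:simp} they agree on $\fN(\cT)$. The structure map
$h_c=\bigotimes_i\Gamma(y_{c(i)})\to\Gamma(y_c)$ carries $\id_c$ to the point
$\id_c\in y_c(c)$. Consequently, under the identification
$\cR(c,d)\simeq k\otimes y_d(c)$, the map $\chi_{c,d}$ is obtained by applying
$k\otimes-$ to
$$\cO(c,d)\longrightarrow\Sing y_d(c)=\Sing|\cO(c,d)|,\qquad
p\mapsto p\circ\id_c.$$
This is the canonical weak equivalence.
\end{proof}

We define $\Phi=\Phi_E$, where $E$ is the algebra just constructed.

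\subsection{Free algebras}

\begin{prp}\label{prp:free}
Let $E$ be any generic algebra and let $X\in C(k)^S$ be cofibrant. Then the unit
$X\to\F(X)$ exhibits $\Phi_E(\F(X))$ as the free $\cO$-algebra on $X$ in
$\QC(k)$.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:factor}, the functor $\Left\wh{\F(X)}$ is a composition of SM
functors
$$D(\cR)\xrightarrow{\ j^*\ }D(\cI)\xrightarrow{\ \Left\wh X\ }\QC(k).$$
The second one preserves colimits and carries the maps
$e_s\to j^*h_s=j^*E_s$ to the unit. By \ref{sss:lurie}, it is enough to show that
these maps exhibit $j^*E$ as the free $\cO$-algebra on $(e_s)_{s\in S}$ in
$D(\cI)=\Fun(\Sigma^\op,\QC(k))$.

In this case the cocone (\ref{eq:cocone}) consists of the maps
$$e_{\pi(p)}\longrightarrow j^*h_{\pi(p)}\xrightarrow{\ j^*E(p)\ }j^*h_d,
\qquad p\in\cO_d.$$
We may check that it is a colimit cocone after evaluation at each $b\in\Sigma$.
The diagram then becomes $p\mapsto k[\Sigma(b,\pi(p))]$. The inclusion
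$\cO(b,d)\to\cO_d$ of the fiber of $\pi$ has homotopy fiber $\Sigma(b,\pi(p))$ at
$p$. So this diagram is the left Kan extension of the constant diagram $k$ on
$\cO(b,d)$, with the unit given by $\id_b$. Its colimit is therefore
$k\otimes\cO(b,d)$. The map from this colimit to $h_d(b)=\cR(b,d)$ is given by
applying the operations of $E$ to $\id_b$, so it is $\chi_{b,d}$. This is an
equivalence as $E$ is generic.
\end{proof}

\subsection{Proof of \ref{thm:main}, part a)}\label{ss:proof}
In view of Lemma~\ref{lem:generic} and Proposition~\ref{prp:free}, it remains to
apply the following to $\Psi=\Phi$.

\begin{prp}\label{prp:criterion}
Let $\Psi:N(\Alg^\st_\cR)\to\Alg_\cO(\QC(k))$ be a functor commuting with the
forgetful functors. Assume that for every cofibrant $X\in C(k)^S$ the unit
$X\to\F(X)$ exhibits $\Psi(\F(X))$ as the free $\cO$-algebra on $X$. Then $\Psi$
is an equivalence.
\end{prp}

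\begin{proof}
We verify the conditions of \ref{sss:bb}. For $G$ they are listed in
\ref{sss:lurie}. By \ref{sss:model}, $N(\Alg^\st_\cR)$ has all colimits and
$G^\st$ has a left adjoint, given by $\F$ on cofibrant objects. The functor
$G^\st$ is conservative, since any arrow of $N(\Alg^\st_\cR)$ is represented by a
strict map, and weak equivalences of algebras are the colorwise
quasiisomorphisms. It preserves geometric realizations by
Corollary~\ref{crl:real}. The last condition of \ref{sss:bb} is our assumption
on $\Psi$.
\end{proof}

\subsection{Proof of \ref{thm:main}, part b)}\label{ss:hinich}
We first recall the definition of $\Phi^{\mathrm H}$ from
\cite[3.2 and 4.2]{H}. Nothing beyond the definition will be used.

To a SM dg category $\cB$ one functorially assigns a SM $\infty$-category
$\fN_\dg(\cB)$. Its underlying $\infty$-category is the nerve of the simplicial
category with $\Map(x,x')_n=\Hom(C_*(\Delta^n),\cB(x,x'))$. It receives a natural
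SM functor from the ordinary category $\cB_0$ of degree zero cycles. For
$\cB=C(k)^c$ this functor identifies $\fN_\dg(\cB)$ with $\QC(k)$.

The functor $\fN_\dg$ has a left adjoint, given by chains. The unit of this
adjunction and the equivalence $P_\cR\to P_{C_*(\cO)}$ define an $\cO$-algebra
$u$ in $\fN_\dg(P_\cR)$ with $u_s=s$. Its structure maps
$\cO(c,d)\to\Map(k,\cR(c,d))$ are adjoint to the equivalences
\begin{equation}\label{eq:u}
k\otimes\cO(c,d)\simeq C_*(\cO(c,d))\simeq\cR(c,d).
\end{equation}
The functor $\Phi^{\mathrm H}$ sends a cofibrant algebra, viewed as a SM dg
functor $A:P_\cR\to C(k)^c$, to $\fN_\dg(A)(u)$. By construction it commutes with
the forgetful functors.

Now take $\cB=\RMod(\cR)^c$. Its weak equivalences are chain homotopy
equivalences, so they are invertible in $\fN_\dg(\cB)$. By \ref{sss:simp}, with
$\Delta^n\otimes M=C_*(\Delta^n)\otimes M$, the SM functor
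$\cB_0\to\fN_\dg(\cB)$ identifies its target with $D(\cR)$. Let $E'$ be the image
of $u$ under the Yoneda embedding $h:P_\cR\to\cB$. By the Yoneda lemma, the maps
$\chi_{c,d}$ for $E'$ are the equivalences (\ref{eq:u}). Thus $E'$ is generic.

Let $A=\F(X)$ with $X$ cofibrant. By Lemma~\ref{lem:factor}, the SM dg functor
$A$ factors as
$$P_\cR\xrightarrow{\ h\ }\cB\xrightarrow{\ \wh A\ }C(k)^c.$$
Naturality of $\cB_0\to\fN_\dg(\cB)$ gives $\fN_\dg(\wh A)\simeq\Left\wh A$. Hence
$$\Phi^{\mathrm H}(A)\simeq\Left\wh A(E')=\Phi_{E'}(A),$$
by an equivalence which is the identity on the underlying objects $A_s$. By
Proposition~\ref{prp:free}, $\Phi^{\mathrm H}(A)$ is free on $X$. By
Proposition~\ref{prp:criterion}, $\Phi^{\mathrm H}$ is an equivalence. \qed

\end{document}
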